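\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\N}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Static metrics on compact complex surfaces]{Static metrics of the Hermitian curvature flow on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the static equation $K(g)=\lambda g$ of the Hermitian curvature flow on compact complex surfaces, with no symmetry assumption and no condition on the torsion. We prove that every solution with $\lambda\le0$ is K\"ahler--Einstein. Consequently, a surface with a non-K\"ahler static metric is rational or of class VII, and the negative static metrics found by Lafuente, Pujia and Vezzoni on quotients of ${\rm SL}(2,\C)$ have the smallest possible dimension. We then classify the conformally K\"ahler solutions. Apart from K\"ahler--Einstein metrics, they form two families, each depending on two parameters: one on $\CP^1\times\CP^1$ and one on the del Pezzo surface of degree six. Finally, we construct a static metric on every diagonal Hopf surface.
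\end{abstract}

\maketitle

\section{Introduction}
The \emph{Hermitian curvature flow} (HCF) of Streets and Tian \cite{ST2} extends the K\"ahler--Ricci flow to all Hermitian metrics. One of its purposes is to single out canonical metrics on complex manifolds which need not be K\"ahler. This paper is about which compact complex surfaces carry such metrics.

\medskip
Let $(M,g)$ be a Hermitian manifold. We write $\N$, $\Omega$ and $T$ for its Chern connection, curvature and torsion. In a unitary frame, put $S_{i\bar j}=\Omega_{k\bar k i\bar j}$, $w_i=T_{ik\bar k}$ and
\begin{align*}
&Q^1_{i\bar j}=T_{ik\bar m}\overline{T_{jk\bar m}}\,, &&Q^2_{i\bar j}=\overline{T_{km\bar i}}\,T_{km\bar j}\,,\\
&Q^3_{i\bar j}=w_i\overline{w_j}\,, &&Q^4_{i\bar j}=\tfrac12\big(w_m\overline{T_{mj\bar i}}+\overline{w_m}\,T_{mi\bar j}\big)\,.
\end{align*}
The HCF is the equation $\p_tg_t=-K(g_t)$, where
\[
K=S-Q\,,\qquad Q=\tfrac12Q^1-\tfrac14Q^2-\tfrac12Q^3+Q^4\,.
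\]
A Hermitian metric is called \emph{static} if
\begin{equation}\label{static}
K(g)=\lambda\, g\,,\qquad\lambda\in\R\,.
\end{equation}
On a compact manifold, these are the fixed points of the volume-normalized flow. They are also the critical points of $\int_M{\rm tr}_gK\,dV_g$ among Hermitian metrics of given volume \cite{ST2}. A K\"ahler metric is static exactly when it is Einstein.

Streets and Tian showed that K\"ahler--Einstein metrics with $\lambda\le0$ are stable under the flow. Lafuente, Pujia and Vezzoni \cite{LPV} then found non-K\"ahler solutions of \eqref{static} with $\lambda<0$ on all compact quotients of complex semisimple Lie groups. They also excluded invariant solutions on several classes of nilpotent and unimodular groups. On surfaces, Pediconi and Pujia \cite{PP} analysed the flow of locally homogeneous metrics. In both works homogeneity makes \eqref{static} an algebraic equation. We are not aware of an earlier classification for the full elliptic system.

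\medskip
Our first result settles the case $\lambda\le0$ in complex dimension two.

\begin{theorem}\label{main_neg}
On a compact complex surface, every static Hermitian metric with $\lambda\le0$ is K\"ahler--Einstein.
\end{theorem}

A compact quotient of ${\rm SL}(2,\C)$ carries a static metric with $\lambda<0$ by \cite{LPV}, and so does its product with any number of hyperbolic curves. Hence compact non-K\"ahler static metrics with $\lambda<0$ exist in complex dimension $n$ if and only if $n\ge3$. Theorem \ref{main_neg} also decides the existence problem on most of the Enriques--Kodaira list.

\begin{cor}\label{main_cor}
A compact complex surface with a non-K\"ahler static metric is either rational, or of class {\rm VII} with minimal model different from the Inoue surfaces with $b_2=0$. On every other compact complex surface, the static metrics are exactly the K\"ahler--Einstein metrics.
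\end{cor}

For instance, there are no static metrics at all on Kodaira surfaces, on properly elliptic surfaces, on irrational ruled surfaces, or on non-minimal surfaces of non-negative Kodaira dimension. On these surfaces the normalized HCF does not converge smoothly, whatever the initial metric.

Both alternatives in Corollary \ref{main_cor} occur. On rational surfaces we determine all the solutions which are conformal to a K\"ahler metric.

\begin{theorem}\label{main_conf}
Let $M$ be a compact complex surface with a static metric which is conformally K\"ahler but not K\"ahler. Then $\lambda>0$, and $M$ is either $\CP^1\times\CP^1$ or the blow-up of $\CP^2$ at three non-collinear points. On each of these two surfaces, such metrics are parametrized, up to scaling and biholomorphisms, by
\[
\big(\R^2\setminus\{0\}\big)/W\,,
\]
where $W$ is the finite group of lattice symmetries of the anticanonical polygon.
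\end{theorem}

Both surfaces also carry K\"ahler--Einstein metrics \cite{Tian}. Thus a compact complex surface has a conformally K\"ahler static metric if and only if it has a K\"ahler--Einstein metric. The Einstein equation behaves quite differently: its non-K\"ahler Hermitian solutions live on the blow-ups of $\CP^2$ at one and two points, and they are isolated \cite{LeBrun}. A one-parameter subfamily on $\CP^1\times\CP^1$ is explicit and tends to the K\"ahler--Einstein metric (Example \ref{ex_product}). So the stability theorem of \cite{ST2} does not extend to $\lambda>0$.

In class VII we prove the following.

\begin{theorem}\label{main_hopf}
For all $\alpha_1,\alpha_2\in\C$ with $0<|\alpha_1|\le|\alpha_2|<1$, the Hopf surface
\[
\big(\C^2\setminus\{0\}\big)\big/\big((z_1,z_2)\sim(\alpha_1z_1,\alpha_2z_2)\big)
\]
carries a static metric with $\lambda>0$. If $|\alpha_1|<|\alpha_2|$, this metric is not locally conformally K\"ahler.
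\end{theorem}

For $|\alpha_1|=|\alpha_2|$ the metric is locally homogeneous and belongs to the class studied in \cite{PP}. Our results do not classify the static metrics with $\lambda>0$ which fail to be conformally K\"ahler. In particular, we do not know whether such metrics exist on a rational surface, on a non-diagonal Hopf surface, or on a surface of class VII with $b_2>0$.

\medskip
Theorems \ref{main_neg} and \ref{main_conf} both come from a Bianchi identity (Proposition \ref{prop_bianchi}). It says that the Lee form of a static metric solves a second order elliptic equation in which no curvature term appears. The cancellation behind it uses the particular tensor $Q$ of Streets and Tian. After dividing the Lee form by the Gauduchon factor, the maximum principle gives Theorem \ref{main_neg}. In the conformally K\"ahler case the same identity produces a holomorphic vector field, in analogy with Derdzi\'nski's theorem on Einstein metrics \cite{Der}. We then transform \eqref{static} into a weighted K\"ahler--Ricci soliton equation on a toric surface, which was solved in \cite{BB,HL}. A sharp gradient estimate allows us to transform back.

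Similar questions have been studied for other choices of $Q$. Gauduchon and Ivanov \cite{GI} classified the compact surfaces on which $S$ is proportional to $g$. For the pluriclosed flow, static metrics on surfaces were studied in \cite{ST}, and Ye \cite{Ye} proved that compact static metrics with $\lambda\ne0$ are K\"ahler. Ye's proof also rests on an eigenvalue equation, for the $(2,0)$-part of the Bismut--Ricci form, and it uses the condition $\p\bar\p\omega=0$. For pluriclosed solitons on surfaces see \cite{Ssol,ZZ}. Our ansatz on Hopf surfaces has the same symmetry as those in \cite{GO,Ssol}.

\medskip
In Section \ref{sec_formulae} we compute $K$ on a surface and derive the Bianchi identity. Section \ref{sec_neg} contains the proofs of Theorem \ref{main_neg} and Corollary \ref{main_cor}. Theorem \ref{main_conf} is proved in Section \ref{sec_conf}, and Theorem \ref{main_hopf} in Section \ref{sec_hopf}.

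\bigskip
\noindent{\bf Notation and conventions.} Manifolds are connected, and repeated indices are summed. A tensor $\beta_{i\bar j}$ is identified with the form $\ii\,\beta_{i\bar j}\,dz^i\wedge d\bar z^j$, and $\omega$ is the form corresponding to $g$. In holomorphic coordinates,
\[
\Gamma_{ki}^p=g^{p\bar q}\p_kg_{i\bar q}\,,\qquad T_{ij\bar k}=\p_ig_{j\bar k}-\p_jg_{i\bar k}\,,\qquad \Omega_{k\bar l i}{}^p=-\p_{\bar l}\Gamma_{ki}^p\,.
\]
We write $\rho=-\ii\,\p\bar\p\log\det g$ and $\Delta=g^{k\bar l}\p_k\p_{\bar l}$.

\section{Some general formulae on complex surfaces}\label{sec_formulae}

\subsection{The tensor $K$ on a surface}
Let $(M,g)$ be a Hermitian surface. There is a unique $(1,0)$-form $\eta$ with $\p\omega=\eta\wedge\omega$, that is,
\begin{equation}\label{torsion}
T_{ij\bar k}=\eta_i\,g_{j\bar k}-\eta_j\,g_{i\bar k}\,.
\end{equation}
The Lee form is $\theta=\eta+\bar\eta$. We set
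\[
\bar\eta^k=g^{k\bar j}\bar\eta_{\bar j}\,,\qquad b_{i\bar j}=\p_{\bar j}\eta_i\,,\qquad b^*_{i\bar j}=\p_i\bar\eta_{\bar j}\,,\qquad \sigma=g^{i\bar j}b_{i\bar j}\,.
\]
Differentiating $d\omega=\theta\wedge\omega$ gives $d\theta\wedge\omega=0$. Hence $b$ and $b^*$ have the same trace, and $\sigma$ is real.

By \eqref{torsion}, the symbols
\[
\hat\Gamma_{ki}^p:=\Gamma_{ki}^p-\eta_k\delta_i^p
\]
are symmetric in $k$ and $i$; they describe the canonical Weyl connection of the surface. Therefore
\begin{equation}\label{firstbianchi}
-\p_{\bar l}\hat\Gamma_{ki}^p=\Omega_{k\bar li}{}^p+b_{k\bar l}\,\delta_i^p=\Omega_{i\bar lk}{}^p+b_{i\bar l}\,\delta_k^p\,.
\end{equation}

\begin{lemma}\label{lem_K}
On a Hermitian surface,
\[
K=S-|\eta|^2g+\eta\otimes\bar\eta=\rho+b+b^*-\big(\sigma+|\eta|^2\big)g+\eta\otimes\bar\eta\,.
\]
\end{lemma}

\begin{proof}
From \eqref{torsion} we get $w=\eta$ and
\[
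Q^1=|\eta|^2g\,,\qquad Q^3=\eta\otimes\bar\eta\,,\qquad \tfrac12Q^2=Q^4=|\eta|^2g-\eta\otimes\bar\eta\,.
\]
Thus $Q=|\eta|^2g-\eta\otimes\bar\eta$, which is the first formula.

Contracting $k$ with $p$ in \eqref{firstbianchi} gives $\Omega_{k\bar li}{}^k=\rho_{i\bar l}+b_{i\bar l}$. The complex conjugate of this identity reads $g^{k\bar l}\Omega_{i\bar lk\bar j}=\rho_{i\bar j}+b^*_{i\bar j}$. Tracing \eqref{firstbianchi} with $g^{k\bar l}$ now yields
\[
S_{i\bar j}+\sigma g_{i\bar j}=g^{k\bar l}\Omega_{i\bar lk\bar j}+b_{i\bar j}=\rho_{i\bar j}+b^*_{i\bar j}+b_{i\bar j}\,,
\]
and the second formula follows.
\end{proof}

So $g$ is static if and only if
\begin{equation}\label{static2}
\rho+b+b^*=\Phi\,g-\eta\otimes\bar\eta\,,\qquad \Phi:=\lambda+\sigma+|\eta|^2\,.
\end{equation}
In that case
\begin{equation}\label{Seigen}
S=\big(\lambda+|\eta|^2\big)g-\eta\otimes\bar\eta\ \ge\ \lambda g\,,\qquad S_i{}^p\eta_p=\lambda\,\eta_i\,.
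\end{equation}

\subsection{A Bianchi identity for static metrics}
Consider the tensor
\[
A_{ki}:=\p_k\eta_i-\hat\Gamma_{ki}^p\eta_p=\N_k\eta_i+\eta_k\eta_i\,.
\]
Its skew-symmetric part is given by $A_{ki}-A_{ik}=\p_k\eta_i-\p_i\eta_k$. The following statement is local.

\begin{prop}\label{prop_bianchi}
A static metric on a complex surface satisfies
\begin{align}
g^{k\bar l}\,\p_{\bar l}A_{ik}&=\p_i\sigma+(\lambda+2\sigma)\,\eta_i\,,\label{E2}\\
g^{k\bar l}\,(\p_{\bar l}+\bar\eta_{\bar l})A_{ki}&=0\,.\label{E1}
\end{align}
\end{prop}

\begin{proof}
Put $E_i=g^{k\bar l}\p_{\bar l}A_{ik}$ and $c_i=g^{k\bar j}\eta_k\,b^*_{i\bar j}$. Since $\p_ig^{k\bar l}=-\hat\Gamma^k_{ip}g^{p\bar l}-\eta_ig^{k\bar l}$, we have
\begin{align}
\p_i\sigma+\sigma\eta_i&=g^{k\bar l}\big(\p_ib_{k\bar l}-\hat\Gamma_{ik}^pb_{p\bar l}\big)\,,\label{dsigma}\\
\p_i|\eta|^2+|\eta|^2\eta_i&=A_{ik}\bar\eta^k+c_i\,.\label{dnorm}
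\end{align}
By \eqref{firstbianchi},
\[
\p_{\bar l}A_{ik}=\p_ib_{k\bar l}-\hat\Gamma_{ik}^pb_{p\bar l}+\Omega_{k\bar li}{}^p\eta_p+b_{k\bar l}\,\eta_i\,.
\]
Tracing this and using \eqref{dsigma} and \eqref{Seigen}, we obtain \eqref{E2}.

To prove \eqref{E1}, we apply to \eqref{static2} the operator
\[
\mathcal C(\beta)_i:=g^{k\bar j}\big(\p_k\beta_{i\bar j}-\p_i\beta_{k\bar j}\big)\,.
\]
The forms $\rho$ and $b^*$ are $\p$-closed, so $\mathcal C(\rho)=\mathcal C(b^*)=0$. For the remaining terms,
\begin{align*}
\mathcal C(b)_i&=g^{k\bar l}\p_{\bar l}A_{ki}-E_i\,,\\
\mathcal C(\eta\otimes\bar\eta)_i&=(A_{ki}-A_{ik})\bar\eta^k+\sigma\eta_i-c_i\,,\\
\mathcal C(\Phi g)_i&=-\p_i\Phi-\Phi\eta_i=-E_i+\sigma\eta_i-A_{ik}\bar\eta^k-c_i\,.
\end{align*}
The second line uses that $b^*$ has trace $\sigma$. The third uses \eqref{torsion}, \eqref{E2} and \eqref{dnorm}. In the equation $\mathcal C(b)=\mathcal C(\Phi g)-\mathcal C(\eta\otimes\bar\eta)$, the terms $E_i$, $\sigma\eta_i$, $c_i$ and $A_{ik}\bar\eta^k$ all cancel. What remains is $g^{k\bar l}\p_{\bar l}A_{ki}=-A_{ki}\bar\eta^k$.
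\end{proof}

\section{Static metrics with $\lambda\le0$}\label{sec_neg}

From now on $M$ is compact. By Gauduchon's theorem \cite{Gau}, there is a smooth function $u>0$ with $\p\bar\p(u\omega)=0$. Since $\p\omega=\eta\wedge\omega$ and $\sigma$ is real, this condition can be written as
\begin{equation}\label{gauduchon}
g^{k\bar l}(\p_{\bar l}+\bar\eta_{\bar l})(\p_k+\eta_k)\,u=0\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main_neg}]
In holomorphic coordinates the Chern connection has no mixed Christoffel symbols. Hence \eqref{E1} says that
\[
g^{k\bar l}(\N_{\bar l}+\bar\eta_{\bar l})(\N_k+\eta_k)\,\eta=0\,.
\]
Write $\eta=u\,\psi$, and introduce the real vector field
\[
V=g^{k\bar l}\big(\bar\tau_{\bar l}\,\p_k+\tau_k\,\p_{\bar l}\big)\,,\qquad \tau=\eta+\p\log u\,.
\]
Expanding by the Leibniz rule, the term without derivatives of $\psi$ vanishes by \eqref{gauduchon}. We are left with
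\[
g^{k\bar l}\N_{\bar l}\N_k\psi=-\N_V\psi\,.
\]
The commutation formula $\N_{\bar l}\N_k\psi_i-\N_k\N_{\bar l}\psi_i=\Omega_{k\bar li}{}^p\psi_p$ and \eqref{Seigen} give
\[
g^{k\bar l}\N_k\N_{\bar l}\psi=-\N_V\psi-\lambda\psi\,.
\]
These two equations imply
\begin{equation}\label{bochner}
(\Delta+V)|\psi|^2=|\N^{1,0}\psi|^2+|\N^{0,1}\psi|^2-\lambda|\psi|^2\,.
\end{equation}

If $\lambda\le0$, the right-hand side is non-negative. By the strong maximum principle $|\psi|$ is constant, and then \eqref{bochner} shows that $\N\psi=0$. In particular $\bar\p\psi=0$, so Stokes' theorem gives
\[
0=\int_M\bar\p(\psi\wedge\omega)=\int_M\bar\eta\wedge\psi\wedge\omega=\int_Mu\,\bar\psi\wedge\psi\wedge\omega\,.
\]
The last integral is a non-zero multiple of $\int_Mu|\psi|^2\omega^2$. Hence $\eta=0$, so $g$ is K\"ahler and $\rho=K=\lambda g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
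Let $g$ be static and not K\"ahler. Then $\lambda>0$ by Theorem \ref{main_neg}. By \eqref{Seigen}, a holomorphic section $s$ of $(\Lambda^{1,0})^{\otimes m}$, $m\ge1$, satisfies $\Delta|s|^2\ge m\lambda|s|^2$, and therefore vanishes. So $h^{1,0}(M)=0$ and all plurigenera of $M$ are zero. By the classification of surfaces \cite{BHPV}, $M$ is rational if $b_1$ is even, and of class VII if $b_1$ is odd.

We also have ${\rm tr}_g\rho={\rm tr}_gS=2\lambda+|\eta|^2>0$. Hence the canonical bundle has negative degree with respect to the Gauduchon metric $u\omega$. On the other hand, an Inoue surface with $b_2=0$ has a volume form whose Chern--Ricci form is non-positive (see \cite{TW}). The canonical bundle of any of its iterated blow-ups is thus the product of a semipositive line bundle and an effective one, and has non-negative degree. So the minimal model of $M$ is not such a surface.
\end{proof}

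\section{Conformally K\"ahler static metrics}\label{sec_conf}

\subsection{A holomorphic vector field}
In this subsection, all operators and norms refer to a K\"ahler metric $g_0$, with Ricci form $\rho_0$. Subscripts on functions denote covariant derivatives in a unitary frame.

\begin{definition}
A \emph{static pair} on $M$ consists of a K\"ahler metric $g_0$ and a non-constant real function $f$ such that $X:=f_{\bar j}\,\p_j$ is holomorphic and
\begin{equation}\label{pair}
\Delta f=-\sinh f\,,\qquad \rho_0=\big(\cosh f+|\p f|^2\big)\,\omega_0-\ii\,\p f\wedge\bar\p f\,.
\end{equation}
\end{definition}

\begin{prop}\label{prop_pair}
The map $(g_0,f)\mapsto e^fg_0$ is a bijection from static pairs onto the static metrics with $\lambda=1$ which are conformally K\"ahler but not K\"ahler.
\end{prop}

\begin{proof}
Let $g=e^fg_0$ with $g_0$ K\"ahler. Then $\eta=\p f$, the $\hat\Gamma_{ki}^p$ are the Christoffel symbols of $g_0$, $A_{ki}=f_{ki}$ and $\sigma=e^{-f}\Delta f$. Since $\rho=\rho_0-2\ii\,\p\bar\p f$, Lemma \ref{lem_K} gives
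\begin{equation}\label{Kconf}
K(g)=\rho_0-\big(\Delta f+|\p f|^2\big)\omega_0+\ii\,\p f\wedge\bar\p f\,.
\end{equation}
So \eqref{pair} implies $K(g)=g$.

Conversely, suppose that $K(g)=g$ and $f$ is not constant. Equation \eqref{E1} becomes $(e^ff_{ki})_{\bar k}=0$. Multiplying by $f_{\bar i}$ and integrating by parts, we find $\int_Me^f|f_{ki}|^2\omega_0^2=0$. Hence $X$ is holomorphic. Now \eqref{E2} says that $c:=e^{2f}(2\sigma+1)$ is constant, that is,
\[
2\Delta f=c\,e^{-f}-e^f\,.
\]
Integration shows that $c>0$. Replacing $(g_0,f)$ by $(e^{-t}g_0,f+t)$ multiplies $c$ by $e^{2t}$, so exactly one choice has $c=1$. For this choice \eqref{Kconf} gives \eqref{pair}.
\end{proof}

For a static pair, the eigenvalues of $\rho_0$ are $\cosh f$ and $\cosh f+|\p f|^2$. So $M$ is a del Pezzo surface with a non-zero holomorphic vector field. It is therefore $\CP^1\times\CP^1$, or $\CP^2$ blown up at no more than three points in general position. All these surfaces are toric, and we fix the standard compact torus $\mathbb T\subset{\rm Aut}(M)$.

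The next lemma is an instance of the Matsushima--Calabi argument for weighted scalar curvature; compare \cite{Lah}.

\begin{lemma}\label{lem_torus}
After applying an automorphism of $M$, a static pair is $\mathbb T$-invariant and ${\rm Im}\,X$ lies in the Lie algebra of $\mathbb T$.
\end{lemma}

\begin{proof}
The field ${\rm Im}\,X$ is Killing and preserves $f$. Call a complex function $m$ \emph{invariant} if $Xm=\bar Xm$. Put
\[
\Delta_f=\Delta+X\,,\qquad \mathcal R_{i\bar k}=(\rho_0)_{i\bar k}-f_{i\bar k}\,,\qquad \mathcal Pm=e^{-f}\big(e^fm_{ij}\big)_{\bar j\bar i}\,.
\]
Commuting derivatives gives $e^{-f}(e^fm_{ij})_{\bar j}=(\Delta_fm)_i+\mathcal R_{i\bar k}m_k$. Since $f_{ij}=0$, we have $(\rho_0)_{i\bar k}f_{\bar i}=-(\Delta f)_{\bar k}$ and $f_{i\bar k}f_{\bar i}=(|\p f|^2)_{\bar k}$. Together with the contracted Bianchi identity, this yields
\[
\mathcal Pm=\Delta_f^2m+\mathcal R_{i\bar k}m_{k\bar i}+\big({\rm tr}\,\rho_0-2\Delta f-|\p f|^2\big)_{\bar k}\,m_k\,.
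\]
By \eqref{pair}, the function in brackets equals $2e^f$, so the last term is $2e^fXm$. It follows that $\mathcal P\bar m=\overline{\mathcal Pm}$ for every invariant $m$.

Let $Y$ be a holomorphic vector field commuting with $X$. As $b_1(M)=0$, we can write $Y=m_{\bar j}\p_j$. The relation $[X,Y]=0$ says that $Xm-\bar Xm$ is holomorphic. This function has zero mean, so $m$ is invariant. From $m_{\bar i\bar j}=0$ we get $\mathcal P\bar m=0$, and hence $\mathcal Pm=0$. Integrating against $\bar m\,e^f$ gives $m_{ij}=0$. Thus ${\rm Re}\,m$ and ${\rm Im}\,m$ are invariant Killing potentials.

Let $\mathsf Z$ be the identity component of the centralizer of $X$ in ${\rm Aut}(M)$. We have shown that $\mathsf Z$ is the complexification of its subgroup of $g_0$-isometries, which is therefore a maximal compact subgroup. The flow of ${\rm Im}\,X$ lies in a maximal compact torus of ${\rm Aut}(M)$. This torus is two-dimensional and contained in $\mathsf Z$. Conjugating it within $\mathsf Z$, we obtain a two-torus of isometries which contains the flow of ${\rm Im}\,X$ and preserves $f$. It remains to conjugate this torus to $\mathbb T$.
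\end{proof}

\subsection{Reduction to a Monge--Amp\`ere equation}
On the open orbit $(\C^*)^2\subset M$, write $z_j=e^{w_j}$ and $w_j=\frac12\tau_j+\ii\,\vartheta_j$. By Lemma \ref{lem_torus} we may assume that
\[
X=\xi_1\p_{w_1}+\xi_2\p_{w_2}\,,\qquad \xi\in\R^2\setminus\{0\}\,.
\]
To simplify the formulae, we make a real linear change of the coordinates $w_j$ so that $X=\p_{w_1}$. Numerical subscripts on functions of $\tau$ now denote partial derivatives.

We call a function $\varphi(\tau)$ \emph{admissible} if
\[
dV_\varphi:=e^{-\varphi}\,\ii\,dw_1\wedge d\bar w_1\wedge\ii\,dw_2\wedge d\bar w_2
\]
extends to a smooth volume form on $M$ whose Ricci form $\chi_\varphi=\ii\,\p\bar\p\varphi$ is positive. In that case $y=D\varphi$ extends smoothly to $M$, as the moment map of $\chi_\varphi$. It maps $\R^2$ diffeomorphically onto the interior of the anticanonical polygon $P$, written in the new coordinates.

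\begin{lemma}\label{lem_MA}
The $\mathbb T$-invariant static pairs with $X=\p_{w_1}$ are in bijection with the admissible solutions of
\begin{equation}\label{MA}
\det D^2\varphi=\big(1+\varphi_1^2+\varphi_{11}\big)\,e^{-\varphi}\,.
\end{equation}
The correspondence is given by
\begin{equation}\label{recover}
\sinh f=\varphi_1\,,\qquad \cosh f\ \omega_0=\chi_\varphi-e^{-\varphi}\ii\,dw_2\wedge d\bar w_2\,.
\end{equation}
\end{lemma}

\begin{proof}
An invariant K\"ahler metric $g_0$ is given on the open orbit by a real symmetric matrix $(G_{jk})$ depending on $\tau$. The field $\p_{w_1}$ is the $(1,0)$-gradient of $f$ if and only if $G_{1k}=f_k$. In that case, defining $\varphi$ by $\det G=e^{-\varphi}$, we have
\begin{equation}\label{toric}
\begin{gathered}
\rho_0=\chi_\varphi\,,\qquad \Delta f=-\varphi_1\,,\qquad |\p f|^2=f_1\,,\\
|\p f|^2\omega_0-\ii\,\p f\wedge\bar\p f=e^{-\varphi}\ii\,dw_2\wedge d\bar w_2\,.
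\end{gathered}
\end{equation}
So \eqref{pair} is equivalent to \eqref{recover}. For a static pair, $\varphi$ is admissible and $\varphi_{11}=\cosh f\,|\p f|^2$. Multiplying the two eigenvalues of $\rho_0$ then gives \eqref{MA}.

Conversely, let $\varphi$ be an admissible solution, and define $f$ and $\omega_0$ by \eqref{recover}. Both are smooth on $M$, because $e^{-\varphi}\ii\,dw_2\wedge d\bar w_2$ is a constant multiple of the contraction of $dV_\varphi$ with $X$ and $\bar X$. The matrix of $\omega_0$ satisfies $G_{1k}=f_k$ and, by \eqref{MA},
\[
\det G=\frac{\det D^2\varphi-\varphi_{11}e^{-\varphi}}{1+\varphi_1^2}=e^{-\varphi}\,.
\]
Hence $\omega_0$ is non-degenerate on all of $M$. It is positive, since $G_{11}>0$ on the open orbit.

To see that $\omega_0$ is closed, we only need to check that $\p G_{22}/\p\tau_1=f_{22}$. Differentiate $\cosh f\,G_{22}=\varphi_{22}-e^{-\varphi}$ in $\tau_1$, and use $\varphi_{122}=\cosh f\,f_{22}+\sinh f\,f_2^2$. This gives
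\[
\cosh f\,\Big(\frac{\p G_{22}}{\p\tau_1}-f_{22}\Big)=\sinh f\,\big(e^{-\varphi}-f_1G_{22}+f_2^2\big)=0\,.
\]
So $g_0$ is K\"ahler, and \eqref{toric} shows that $(g_0,f)$ is a static pair.
\end{proof}

\subsection{Weighted K\"ahler--Ricci solitons}
Set
\[
v(t)=(1+t^2)^{-3/2}\,,\qquad h(t)=t\arctan t-\tfrac12\log(1+t^2)\,.
\]
We shall relate \eqref{MA} to the equation
\begin{equation}\label{soliton}
v(\tilde\varphi_1)\,\det D^2\tilde\varphi=e^{-\tilde\varphi}\,.
\end{equation}
We use the following theorem, which holds for every smooth positive weight on $P$. Existence and uniqueness on $\R^2$ are due to Berman and Berndtsson \cite[Theorem 1.1]{BB}. For smoothness on $M$ see Han and Li \cite{HL}, and also \cite{AJL}.

\begin{theorem}[\cite{BB,HL}]\label{thm_BB}
Equation \eqref{soliton} has a smooth convex solution on $\R^2$, whose gradient is a diffeomorphism onto the interior of $P$, if and only if
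\begin{equation}\label{bary}
\int_Py\,v(y_1)\,dy=0\,.
\end{equation}
This solution is unique up to translations of $\R^2$, and it is admissible.
\end{theorem}

The passage from \eqref{soliton} back to \eqref{MA} depends on the following estimate.

\begin{lemma}\label{lem_grad}
An admissible solution of \eqref{soliton} satisfies $\tilde\varphi_{11}<1+\tilde\varphi_1^2$ everywhere on $M$.
\end{lemma}

\begin{proof}
We work with the K\"ahler metric $\chi_{\tilde\varphi}$. Put $\mu=\tilde\varphi_1$ and $a=\tilde\varphi_{11}=|\p\mu|^2$, and let $H_{j\bar k}=\N_j\N_{\bar k}\mu$. The $(1,0)$-gradient of $\mu$ is $X$, so $\N_j\N_k\mu=0$. Differentiating \eqref{soliton} in $\tau_1$ gives
\[
v(\mu)\,\Delta\mu+v'(\mu)\,a=-\mu\,v(\mu)\,.
\]
Consider the function
\[
Z=v(\mu)\,\big(a-1-\mu^2\big)=v(\mu)\,a-(1+\mu^2)^{-1/2}\,.
\]
In a unitary frame, the previous equation implies
\begin{equation}\label{dZ}
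v^{-1}\N_jZ=H_{j\bar k}\N_k\mu-\Delta\mu\,\N_j\mu\,.
\end{equation}
Taking the divergence, the third derivatives of $\mu$ cancel and we obtain
\[
\N_{\bar j}\big(v^{-1}\N_jZ\big)=|H|^2-({\rm tr}\,H)^2=-2\det H\,.
\]
Where $a>0$, choose the frame so that $\N_1\mu=\sqrt a$ and $\N_2\mu=0$. Then \eqref{dZ} reads
\[
\N_1Z=-v\sqrt a\,H_{2\bar2}\,,\qquad \N_2Z=v\sqrt a\,H_{2\bar1}\,.
\]
Hence $|\Delta Z|\le C|\p Z|$ locally on $\{a>0\}=\{X\ne0\}$, which is a connected and dense open set.

The field $X$ has zeros, and $Z<0$ at each of them. If $\max Z\ge0$, the maximum is therefore attained in $\{X\ne0\}$. The strong maximum principle then makes $Z$ a non-negative constant on $M$, a contradiction.
\end{proof}

\begin{prop}\label{prop_exist}
Equation \eqref{MA} has an admissible solution if and only if \eqref{bary} holds. The solution is unique up to translations of $\R^2$.
\end{prop}

\begin{proof}
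Let $\varphi,\tilde\varphi$ be strictly convex functions whose Legendre transforms $U,\tilde U$ are related, on the interior of $P$, by
\begin{equation}\label{legendre}
\tilde U(y)=U(y)+h(y_1)\,.
\end{equation}
Since $h'=\arctan$, the corresponding points $\tau=DU(y)$ and $\tilde\tau=D\tilde U(y)$ satisfy
\begin{equation}\label{shift}
\tau=\tilde\tau-(\arctan y_1,\,0)\,,\qquad \varphi(\tau)=\tilde\varphi(\tilde\tau)-\tfrac12\log(1+y_1^2)\,.
\end{equation}
Dividing \eqref{MA} by $\det D^2\varphi$ turns it into
\[
e^{\varphi(\tau)}=(1+y_1^2)\det D^2U+U_{22}\,.
\]
Since $h''(t)=(1+t^2)^{-1}$, the right-hand side equals $(1+y_1^2)\det D^2\tilde U$. By \eqref{shift}, $\varphi$ solves \eqref{MA} if and only if $\tilde\varphi$ solves \eqref{soliton}.

Suppose that $\varphi$ is an admissible solution of \eqref{MA}. As $h$ is convex with bounded derivative, \eqref{legendre} defines a function $\tilde\varphi$ as in Theorem \ref{thm_BB}. This proves the necessity of \eqref{bary} and the uniqueness statement.

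Now assume \eqref{bary}, and let $\tilde\varphi$ be given by Theorem \ref{thm_BB}. With $\mu$ and $a$ as in Lemma \ref{lem_grad}, the smooth function
\[
\delta:=1-\frac{a}{1+\mu^2}
\]
is positive on $M$. Let $\phi_t$ be the flow of ${\rm Re}\,X=\p/\p\tau_1$, and define
\[
\Psi:M\to M\,,\qquad \Psi(x)=\phi_{-\arctan\mu(x)}(x)\,.
\]
The differential of $\Psi$ at $x$ is the composition of the differential of some $\phi_t$ with the endomorphism ${\rm Id}-d(\arctan\mu)\otimes{\rm Re}\,X$, whose determinant is $\delta$. So $\Psi$ is a local diffeomorphism. It is a diffeomorphism, because $M$ is compact and simply connected. On the open orbit it is the map $\tilde\tau\mapsto\tau$ of \eqref{shift}, and it preserves the angles $\vartheta_j$.

Define $U$ by \eqref{legendre}. Then $U_{22}>0$ and $\det D^2U=\delta\det D^2\tilde U>0$, so $U$ is strictly convex. Its gradient is a diffeomorphism onto $\R^2$, and its Legendre transform $\varphi$ solves \eqref{MA}. By \eqref{shift},
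\[
\Psi^*dV_\varphi=\delta\,\sqrt{1+\mu^2}\ dV_{\tilde\varphi}\,.
\]
Hence $dV_\varphi$ extends to a smooth volume form on $M$. Moreover $\Psi^*\chi_\varphi=\chi_{\tilde\varphi}$, since both forms equal $dy_j\wedge d\vartheta_j$. Thus $\chi_\varphi$ is non-degenerate on $M$ and positive on a dense set, and $\varphi$ is admissible.
\end{proof}

\subsection{The classification}
We return to the standard toric coordinates, in which \eqref{bary} reads
\begin{equation}\label{bary2}
\int_Py\ v\big(\la\xi,y\ra\big)\,dy=0\,.
\end{equation}

\begin{lemma}\label{lem_bary}
Let $\xi\ne0$. Then \eqref{bary2} holds for $\CP^1\times\CP^1$ and for the blow-up of $\CP^2$ at three points. It fails for the other three toric del Pezzo surfaces.
\end{lemma}

\begin{proof}
The weight $v$ is even, and the first two polygons are centrally symmetric. This gives the first claim.

The polygon of $\CP^2$ is the triangle $\{y_1\ge-1,\ y_2\ge-1,\ y_1+y_2\le1\}$. It is the union of the hexagon $\{|y_1|,|y_2|,|y_1+y_2|\le1\}$ and three corners. The polygon of the two-point blow-up consists of the hexagon and the corner $\{y_2\geq1\}$. That of the one-point blow-up also contains the corner $\{y_1\geq1\}$. The hexagon contributes nothing to \eqref{bary2}, and $y_1+y_2>0$ in the interior of these two corners. So \eqref{bary2} fails in both cases.

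It remains to treat the triangle. Let $t_0\le t_1\le t_2$ be the values of $\la\xi,\cdot\ra$ at the vertices; their sum is zero. Replacing $\xi$ by $-\xi$, we may assume that $t_1\le0$. Let $L(t)$ be the length of the chord $\la\xi,y\ra=t$. This function is supported in $[t_0,t_2]$, and is affine on each side of its maximum at $t_1$. We choose a linear function $\ell$ as follows. In each case $\int_P\ell\,v(\la\xi,y\ra)\,dy$ is a positive multiple of $\int_0^{t_2}F(t)v(t)\,dt$, for the indicated function $F$.
\begin{itemize}
\item If $t_1<0$, take $\ell=\la\xi,\cdot\ra$ and $F(t)=t\,(L(t)-L(-t))$. Here $t_2>|t_0|$. The function $L(t)-L(-t)$ is negative on $(0,|t_1|)$, affine on $(|t_1|,|t_0|)$ and positive on $(|t_0|,t_2)$.
\item If $t_1=0$, let $\ell$ equal $-2$ at the middle vertex and $1$ at the other two. Averaging $\ell$ over the chords gives $F(t)=(3t/t_2-1)L(t)$.
\end{itemize}
In both cases $F$ changes sign exactly once, from negative to positive, at some $t_*$. Also $\int_0^{t_2}F\,dt=0$, because the origin is the barycentre of the triangle. Since $v$ is strictly decreasing on $[0,\infty)$,
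\[
\int_0^{t_2}F\,v\,dt=\int_0^{t_2}F\,\big(v-v(t_*)\big)\,dt<0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_conf}]
By Theorem \ref{main_neg} we have $\lambda>0$, and we rescale so that $\lambda=1$. By Proposition \ref{prop_pair} and Lemma \ref{lem_torus}, $M$ is a toric del Pezzo surface. Up to an automorphism, the metric comes from a $\mathbb T$-invariant static pair with some $\xi\ne0$. By Lemma \ref{lem_MA} and Proposition \ref{prop_exist}, such a pair exists if and only if \eqref{bary2} holds, and it is then unique up to the action of $(\C^*)^2$. Lemma \ref{lem_bary} leaves the two surfaces in the statement, and on them every $\xi\ne0$ occurs.

Finally, the metric determines $X$. On these two surfaces ${\rm Aut}(M)$ is reductive. Two of the fields $X$ are therefore conjugate under ${\rm Aut}(M)$ if and only if they are conjugate under the normalizer of $\mathbb T$, which acts on $\xi$ through $W$. So two parameters give equivalent metrics exactly when they lie in the same $W$-orbit.
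\end{proof}

\begin{ex}\label{ex_product}\rm
Fix $t>0$ and put $\Theta=\cosh t-\cosh f$ for $f\in[-t,t]$. Let $\vartheta$ have period $2\pi$, and let $g_{S^2}$ be the round metric of curvature $1$. Then
\[
g_0=\frac{df^2}{2\Theta}+\frac{2\Theta}{\sinh^2t}\,d\vartheta^2+\frac{1}{\cosh t}\,g_{S^2}
\]
is a smooth product metric on $\CP^1\times\CP^1$. Its factors have Gauss curvatures $\cosh f$ and $\cosh t$. Moreover, $|\p f|^2=\Theta$ and $\Delta f=-\sinh f$. Hence \eqref{pair} holds, and $e^fg_0$ is a non-K\"ahler static metric with $\lambda=1$. As $t\to0$, it tends to the K\"ahler--Einstein metric.
\end{ex}

\section{Static metrics on Hopf surfaces}\label{sec_hopf}

Put $p_j=-\log|\alpha_j|$, so that $p_1\ge p_2>0$. On $(\C^*)^2$ set
\[
\zeta=\frac{\log z_1}{p_1}-\frac{\log z_2}{p_2}\,,\qquad x=\zeta+\bar\zeta\,.
\]
Given real functions $F>0$, $B>0$ and $c$ of the variable $x$, consider
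\begin{equation}\label{ansatz}
\omega=F\,\ii\,d\zeta\wedge d\bar\zeta+B\,\ii\,\nu\wedge\bar\nu\,,\qquad \nu=\frac{dz_2}{p_2z_2}+c\,d\zeta\,.
\end{equation}
This metric is invariant under $(z_1,z_2)\mapsto(\alpha_1z_1,\alpha_2z_2)$. Primes will denote derivatives in $x$.

\begin{lemma}\label{lem_ode}
The metric \eqref{ansatz} is static with constant $\lambda$ if, for some $q\in\R$,
\begin{equation}\label{ode}
c'=\frac{qF}{B^2}\,,\qquad B''=\Big(\frac{q^2}{B^2}-\lambda B\Big)F\,,\qquad -(\log F)''=\Big(\lambda+\frac{2q^2}{B^3}\Big)F\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $d\nu=c'\,d\bar\zeta\wedge d\zeta$. With the first equation, this gives
\begin{equation}\label{etahopf}
\eta=\frac{B'}B\,d\zeta-\frac qB\,\nu\,.
\end{equation}
In the coframe $\{d\zeta,\nu\}$, the only non-zero components of $\rho$ and $b$ are
\[
\rho_{\zeta\bar\zeta}=-(\log FB)''\,,\qquad b_{\zeta\bar\zeta}=(\log B)''-\frac{q^2F}{B^3}\,,\qquad b_{\nu\bar\zeta}=\frac{qB'}{B^2}\,.
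\]
Hence $\Phi=\lambda+B''/(FB)$. The mixed components of \eqref{static2} hold identically. The $\nu\bar\nu$ component reads $\Phi=q^2/B^3$, which is the second equation. The $\zeta\bar\zeta$ component reads
\[
-(\log F)''+\frac{B''}B-\frac{2q^2F}{B^3}=\lambda F+\frac{B''}B\,,
\]
which is the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_hopf}]
We first give conditions for \eqref{ansatz} to extend over the coordinate axes. Put
\[
s_1=e^{p_1x}=|z_1|^2|z_2|^{-2p_1/p_2}\,,\qquad s_2=e^{-p_2x}=|z_2|^2|z_1|^{-2p_2/p_1}\,.
\]
The forms $s_1\,d\zeta$ and $s_1\,d\zeta\wedge d\bar\zeta$ are smooth across $\{z_1=0\}$. There the first one vanishes, and the second is a positive multiple of $dz_1\wedge d\bar z_1$. So $\omega$ extends to a Hermitian metric across this axis if $F/s_1$, $B$ and $c/s_1$ are smooth functions of $s_1$ at $s_1=0$, with the first two positive. Since $\nu=\frac{dz_1}{p_1z_1}-(1-c)\,d\zeta$, the same conditions on $F/s_2$, $B$ and $(1-c)/s_2$ give the extension across $\{z_2=0\}$.

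If $p_1=p_2=p$, take
\[
q=\tfrac23\,p\,,\qquad \lambda=q^2\,,\qquad B=1\,,\qquad c=\frac{e^{px}}{1+e^{px}}\,,\qquad F=\frac{c'}q\,.
\]
Then $-(\log F)''=2pc'=3\lambda F$, so \eqref{ode} holds. The extension conditions are clear.

Now let $p_1>p_2$. There is an $r>1$ with
\[
\frac{r(r+2)}{2r+1}=\frac{p_1}{p_2}\,.
\]
Define $\kappa,\lambda,q>0$ by
\[
\kappa\lambda=\frac{2p_1}{(r-1)(r+2)}\,,\qquad \kappa^2\lambda=\frac{2r}{(r+1)(r-1)^2}\,,\qquad q^2=\frac\lambda2\,r(r+1)\,.
\]
Consider the function
\[
\Theta(B)=\frac{\lambda}{2B}(B-1)(r-B)(B+r+1)=\frac\lambda2(r^2+r+1)-\frac\lambda2B^2-\frac{q^2}B\,.
\]
It is positive on $(1,r)$, and the constants were chosen so that
\begin{equation}\label{ends}
\kappa\,\frac{d\Theta}{dB}(1)=p_1\,,\qquad \kappa\,\frac{d\Theta}{dB}(r)=-p_2\,,\qquad q\kappa\Big(1-\frac1r\Big)=1\,.
\end{equation}
Let $B:\R\to(1,r)$ solve $B'=\kappa\,\Theta(B)$, and set
\[
F=\kappa^2\,\Theta(B)\,,\qquad c=q\kappa\Big(1-\frac1B\Big)\,.
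\]
Then
\[
c'=\frac{qF}{B^2}\,,\qquad B''=F\,\frac{d\Theta}{dB}\,,\qquad (\log F)''=F\,\frac{d^2\Theta}{dB^2}\,,
\]
and these are the equations \eqref{ode}.

By \eqref{ends}, $p_1x-\log(B-1)$ is a smooth function of $B$ at $B=1$. Hence $(B-1)/s_1$ is a smooth positive function of $s_1$ at $s_1=0$. In the same way, $(r-B)/s_2$ is smooth and positive at $s_2=0$. The last identity in \eqref{ends} says that $c=1$ when $B=r$. So the extension conditions hold, and we obtain a static metric on the Hopf surface.

Finally, \eqref{etahopf} gives $\p\eta=qB'B^{-2}\,d\zeta\wedge\nu\ne0$. The Lee form is therefore not closed, and the metric is not locally conformally K\"ahler.
\end{proof}

\end{document}
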